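# Codimension-one foliations of odd-dimensional spheres with leaves of nonnegative Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We first construct, for each $n\ge2$, an open book decomposition of the standard sphere $S^{2n+1}$ whose pages carry a smooth family of metrics of nonnegative Ricci curvature. We then deduce that every odd-dimensional sphere has a smooth codimension-one foliation all of whose leaves have nonnegative Ricci curvature. Thus Stuck's question on nonnegatively curved foliations of spheres, which has a negative answer for sectional curvature, has a positive answer for Ricci curvature in every odd dimension.

## 0. Introduction

For a suitable metric on $S^3$, all leaves of the Reeb foliation have nonnegative curvature. Stuck [St] asked whether higher-dimensional spheres have codimension-one foliations with this property. For sectional curvature, Bolotov [Bo1] showed that they do not: no closed 3-connected manifold of dimension at least five has one.

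Foliations whose leaves have nonnegative *Ricci* curvature were studied by Adams and Stuck [A-S] and by Bolotov [Bo1], [Bo2]. The splitting theorem [C-G] restricts them severely; for instance, they are almost without holonomy. As far as we know, no example was known on a sphere of dimension greater than three. The compact leaf of Lawson's foliation of $S^5$ [La], for example, is a nilmanifold with no metric of nonnegative Ricci curvature.

This paper has two aims.

1. To construct an open book on $S^{2n+1}$ with binding $S^n\times S^{n-1}$, together with metrics of nonnegative Ricci curvature on all its pages (Theorem A).
2. To prove that **every odd-dimensional sphere has a smooth codimension-one foliation with leaves of nonnegative Ricci curvature** (Theorem B).

The difficulty in the first point is that one metric on the page is not enough. It must be joined to its image under the monodromy without losing the curvature condition. Our monodromy is a product of two maps, each of which comes from an isometry of some metric. We join these two metrics by an explicit path.

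For the second point we use the induction on dimension of Lawson [La], Durfee [Du] and Tamura [Ta], with one change. The classical induction makes the leaves spiral at every step, which creates ends forbidden by the splitting theorem. We let them spiral only in dimension five. In later steps the pages are glued directly into the leaves.

**Remark.** Several of our tools come from earlier work. Slow variation of the link of a cone is due to Perelman [Pe] and Colding and Naber [C-N]. The neck in Section 5 is of the type introduced by Sha and Yang [S-Y]. The potentials in Section 2 are those of Weyl's static metrics [We]. Individual metrics of positive Ricci curvature on manifolds related to our page appear in [S-Y], [B-M], [Bu] and [Re]. Paths of such metrics realizing mapping classes of $S^3\times S^3$ are used in [B-N-S].

## 1. Preliminaries

Smooth means $C^\infty$, and $ds_m^2$ is the unit round metric on $S^m$. Our constructions are applied to compact smooth families, with constants chosen uniformly. We fix

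$$n\ge2,\qquad k=n-1,\qquad \alpha=\frac1{200k}.$$

### 1.1. Strict cones

Let $(L,g)$ be a closed manifold of dimension $d\ge2$. On the product of a compact interval with $L$, consider

$$e^{2N(\tau)}(d\tau^2+g)=dr^2+h^2g,\qquad h=e^N,\quad dh/dr=N'.$$

We call this a *strict cone* with link $g$ and slope $N'$ if

$$N'>0,\qquad N''<0,\qquad \operatorname{Ric}_g>(d-1)N'^2g .$$

Its Ricci curvature, multiplied by $h^2$, is $-dN''$ in the radial direction and $\operatorname{Ric}_g-(d-1)N'^2-N''$ along $L$. It is therefore positive.

**Lemma 1** (cf. [C-N]). *Consider a strict cone with link $g_0$. Let $g_s$, $0\le s\le1$, be metrics of equal volume with $\operatorname{Ric}_{g_s}>(d-1)(\max N')^2g_s$. Then the cone can be deformed, through metrics with $\operatorname{Ric}>0$, to a metric containing a strict cone whose link is isometric to $g_1$. Near each end the metric changes only by a constant factor. A compact group preserving all the $g_s$ preserves the deformation.*

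*Proof.* By the equivariant form of Moser's theorem, we may assume that the $g_s$ have the same volume form.

Write the given slope as $p(y)$ and fix an interior subinterval $I$ of its domain. Replace the slope by $p(y(\tau))$, where $y'>0$, $y'=1$ near the ends, and $y'=1/T$ when $y\in I$. Increasing $T$ from $1$ gives a deformation through strict cones.

Now replace $g_0$ by $g_{c\beta(y)}$, where $0\le c\le1$ and $\beta$ is a bump function supported in $I$ and equal to $1$ on a subinterval. The derivative of the link metric is trace-free. Hence, over $I$ and in an orthonormal frame, $h^2\operatorname{Ric}$ has

- radial entry $d|p'|/T+O(T^{-2})$,
- mixed entries $O(T^{-1})$,
- tangential block $\operatorname{Ric}_{g_{c\beta}}-(d-1)p^2+O(T^{-1})$.

This matrix is positive definite for large $T$, uniformly in $c$. $\square$

### 1.2. Metrics over a polygon

Let $\Pi$ be a polygon with one *free* side, whose other sides are coloured $1$ and $2$ alternately. We regard the coloured sides as mirrors meeting at right angles. A function or metric is *even* if it extends smoothly by reflection.

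Let $W(\Pi)$ be obtained from $\Pi\times S^k\times S^k$ by collapsing the $i$-th sphere over the sides of colour $i$. We write its points as $(\pi,\omega_1,\omega_2)$. It is a $2n$-manifold with an action of $O(n)\times O(n)$.

Given an even metric $g$, a pair of *radii* consists of functions $x_1,x_2\ge0$ with the following properties. The function $x_i$ vanishes exactly on the sides of colour $i$, is odd there with $|dx_i|=1$, and is even along the sides of the other colour. Radii exist and can be patched by partitions of unity. The metric $g+x_1^2d\omega_1^2+x_2^2d\omega_2^2$ is then smooth on $W(\Pi)$.

For any metric $g+f_1^2d\omega_1^2+f_2^2d\omega_2^2$, put $u_i=\log f_i$ and $w=k(u_1+u_2)$. The three factors are orthogonal for the Ricci tensor. On the base this tensor is

$$B=Kg-k\sum_i\frac{\operatorname{Hess}f_i}{f_i}=Kg-\operatorname{Hess}w-k\sum_i du_i^2, \tag{1}$$

where $K$ is the Gauss curvature. On unit vectors tangent to the $i$-th sphere it is

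$$(k-1)\frac{1-|df_i|^2}{f_i^2}-\frac{\Delta f_i}{f_i}-k\langle du_1,du_2\rangle=\frac{k-1}{f_i^2}+S_i,
\qquad S_i=-\Delta u_i-\langle du_i,dw\rangle . \tag{2}$$

If $g=e^{2\nu}\delta$ with $\delta$ Euclidean, then, using Euclidean derivatives and symmetric products,

$$B=-(\Delta\nu)\,\delta-D^2w+2\,d\nu\,dw-\langle d\nu,dw\rangle\delta-k\sum_i du_i^2. \tag{3}$$

## 2. A path of singular metrics

We first allow the spheres to collapse like the $\alpha$-th power of the distance to a side. These singularities are removed in Section 3.

Divide the boundary of the half-plane $\{(z,\rho):\rho\ge0\}$ by finitely many vertices into alternately coloured sides. A *triple* $(\nu,u_1,u_2)$ consists of smooth functions on the interior such that, away from the vertices,

- $\nu$ is even in $\rho$;
- $u_i-\alpha\log\rho$ is even along the sides of colour $i$;
- $u_i$ is even along the other sides.

Put $g=e^{2\nu}\delta$. By (2) and (3), the following quantities extend continuously to the open sides: the matrix of $B$ in the coframe $(dz,d\rho/\rho)$, the function $\rho^2S_i$ along colour $i$, and the function $S_i$ along the other colour.

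**Definition.** The triple is *admissible* if $B,S_1,S_2$ are positive in the interior and these boundary values are positive.

Adding constants to $\nu,u_1,u_2$ preserves admissibility. On a compact set without vertices, so does adding even functions with small first and second derivatives. Here one uses that $\partial_\rho f/\rho$ is bounded by the second derivatives when $f$ is even.

### 2.1. Radial triples

Use polar coordinates $(e^\tau,\theta)$, $0\le\theta\le\pi$, about a boundary point. A triple is *radial of type $j$* if $g=e^{2N(\tau)}(d\tau^2+d\theta^2)$ and, up to additive constants,

$$\begin{aligned}
j=1:&\quad u_1=M(\tau)+\alpha\log\sin\theta,\qquad u_2=0;\\
j=2:&\quad \{u_1,u_2\}=\{M(\tau)+\alpha\log\cos\tfrac\theta2,\ M(\tau)+\alpha\log\sin\tfrac\theta2\}.
\end{aligned}$$

Its *slopes* are $(p,q)=(N',M')$.

**Lemma 2.** *Let $p,q$ be smooth functions on $[0,1]$ such that*

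$$\alpha\le jq\le1.01\,\alpha,\qquad q\le p\le\tfrac78,\qquad p'=q'<0\ \text{ wherever } p=q .$$

*For large $T$, the radial triple of type $j$ with slopes $p(\tau/T),q(\tau/T)$ satisfies all the conditions of admissibility, except that $S_2=0$ when $j=1$.*

*Proof.* We have $w=jkM+k\alpha\log\sin\theta$ up to a constant. Formula (3) gives

$$\begin{aligned}
B_{\tau\tau}&=-N''-jkM''+jkq(p-q),\\
B_{\tau\theta}&=k\alpha(p-q)\cot\theta,\\
B_{\theta\theta}&\ge-N''+k\alpha(1-\alpha)\sin^{-2}\theta-jkpq .
\end{aligned}$$

Put $\zeta=d\theta/\sin\theta$. The coframe $(d\tau,\zeta)$ is equivalent to $(dz,d\rho/\rho)$ up to the sides. Using

$$2|\cos\theta\,d\tau\,\zeta|\le0.95\,d\tau^2+\frac{\cos^2\theta}{0.95}\,\zeta^2,$$

we obtain

$$B\ge\frac{k\alpha}{20}\big((p-q)\,d\tau^2+\zeta^2\big)-\frac{p'+jkq'}{T}\,d\tau^2-\frac{p'}{T}\,d\theta^2 .$$

Near the set $\{p=q\}$ we have $p'+jkq'<0$, and elsewhere $p-q$ is bounded below. So $B$ is positive for large $T$.

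For $u_i=M+\alpha\log\sin(\theta/j)$, formula (2) gives

$$e^{2N}S_i=-M''-jkq^2+\frac{k\alpha^2}{j}+\frac{\alpha(1-k\alpha)}{j^2\sin^2(\theta/j)}\ \ge\ \frac\alpha5-M''.$$

The function involving $\cos(\theta/2)$ is treated by symmetry. $\square$

### 2.2. Triples with several vertices

Take vertices $z_1<z_2<z_3<z_4$, and give colour $2$ to $[z_1,z_2]$ and $[z_3,z_4]$. Let $(r_l,\theta_l)$ be polar coordinates about $z_l$. Set

$$\nu=-\frac18\sum_l\log r_l,\qquad v_2=\frac12\sum_l(-1)^{l+1}\log\tan\frac{\theta_l}2,\qquad v_1=\log\rho-v_2,\qquad u_i=\alpha v_i. \tag{4}$$

There is also a three-vertex version. In it, the term $l=4$ is omitted from $\nu$ and is replaced by $\frac12\log\rho$ in $v_2$. In the proof below, this amounts to putting $\cos\theta_4=-1$ and $1/r_4=0$.

**Lemma 3.** *Both versions of (4) are admissible.*

*Proof.* From $d\log\tan(\theta_l/2)=\cos\theta_l\,d\rho/\rho-dz/r_l$ we get the Euclidean identity $\Delta v_i=-\partial_\rho v_i/\rho$. Since $w=k\alpha\log\rho$, it follows that

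$$e^{2\nu}S_i=\alpha(1-k\alpha)\,\partial_\rho v_i/\rho .$$

Moreover,

$$\begin{aligned}
2\rho\,\partial_\rho v_2&=(\cos\theta_1-\cos\theta_2)+(\cos\theta_3-\cos\theta_4),\\
2\rho\,\partial_\rho v_1&=(1-\cos\theta_1)+(\cos\theta_2-\cos\theta_3)+(1+\cos\theta_4).
\end{aligned}$$

All brackets are nonnegative, because $\theta_l$ increases with $l$. Locally, the first bracket in each line is at least a positive multiple of $\rho^2$. Along colour $i$ we have $\rho\,\partial_\rho v_i\to1$. This proves the conditions on $S_i$.

Put $m=\frac18\sum r_l^{-2}=-\partial_\rho\nu/\rho$. By (3),

$$\frac{B}{k\alpha}=\Big(\frac{d\rho}\rho+d\nu\Big)^2-d\nu^2+m\delta-\alpha\sum_i dv_i^2 .$$

The Cauchy–Schwarz inequality gives $d\nu^2\le m\delta/2$. Hence the first three terms together are at least $\frac14(d\rho^2/\rho^2+m\delta)$. Also $0\le\rho\,\partial_\rho v_i\le1$ and $(\partial_zv_i)^2\le8m$, so

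$$\sum_i dv_i^2\le32\,(d\rho^2/\rho^2+m\delta).$$

Since $32\alpha<\frac14$, the lemma follows. $\square$

Up to constants, the triples (4) have the following radial limits. The errors are even, and the estimates also hold for their derivatives in $(\tau,\theta)$.

| Region | Type | Slopes | Error |
|---|---|---|---|
| near a vertex | 2 | $(7/8,\ \alpha/2)$ | $O(e^{\tau})$ |
| infinity, three vertices | 2 | $(5/8,\ \alpha/2)$ | $O(e^{-\tau})$ |
| infinity, four vertices | 1 | $(1/2,\ \alpha)$ | $O(e^{-\tau})$ |

In the last case, more precisely,

$$u_2=-a_0e^{-\tau}+O(e^{-2\tau}),\qquad a_0=\tfrac\alpha2(z_2-z_1+z_4-z_3)>0. \tag{5}$$

The first two limits are admissible by Lemma 2, uniformly in $\tau$. This has two consequences. First, we may *straighten* the triple in those regions by cutting off the error, and this is a deformation through admissible triples. Second, stability under small even perturbations also holds on compact sets containing vertices.

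**Proposition 1.** *There is a smooth family of admissible triples on half-discs $\Pi_t$, $0\le t\le1$, each with four vertices, having the following properties.*

*(i) Near each vertex, $g$ is a flat quadrant with Cartesian coordinates $x_1,x_2$, and $e^{u_i}$ is a constant multiple of $x_i^\alpha$.*

*(ii) On a collar of the free side, the triple is radial of type $1$ with $N'=M'\in[\alpha,1.01\alpha]$ and $N''<0$, except that $u_2=-a_0e^{-\tau}$. This collar can be translated to arbitrarily large $\tau$ without changing its slope function.*

*(iii) For $t=0$, the triple is invariant under $z\mapsto1-z$.*

*(iv) For $t$ near $1$, the triple is independent of $t$. On a half-annulus about $0$ separating $z_1,z_2,z_3$ from $z_4$, it is radial of type $2$ with $N'=M'\le\alpha$ and $N''<0$. On this half-annulus and inside it, $z\mapsto-z$ preserves $\nu$ and exchanges $u_1$ and $u_2$.*

*Proof.* Start with (4) for the vertices $(-s,0,s,2)$, and decrease $s$ from $1$ to a small $\varepsilon$. The initial triple satisfies (iii).

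*Step 1: the half-annulus.* Choose functions $p,q$ as in Lemma 2 with $j=2$. We take them equal to $(5/8,\alpha/2)$ near both ends, with $p=q$ on a subinterval. Their linear interpolation with the constant pair $(5/8,\alpha/2)$ also satisfies the hypotheses of that lemma. Fix $T$ valid for the whole interpolation.

After dilation by $1/\varepsilon$ and subtraction of constants, our triple differs from the three-vertex triple by even functions tending smoothly to zero on compact sets. For small $\varepsilon$, we can therefore deform it admissibly until it equals the three-vertex triple, up to constants, on as large a dilated half-disc as we wish. Adding a constant to $u_1$ gives the symmetry in (iv).

Inside this half-disc, straighten the triple on a distant half-annulus of $\tau$-length $T$. Then deform its slopes linearly to $p(\tau/T),q(\tau/T)$, integrating from the outside. The inner part changes only by additive constants, which are equal for $u_1$ and $u_2$. Concatenating these deformations and making the path stationary near its end gives (iv).

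*Step 2: the vertices.* For all $t$, straighten the triple near each vertex. Moving inward, use Lemma 2 to change the slopes from $(7/8,\alpha/2)$ to $(1/2,\alpha/2)$. The latter slopes give (i). Using the same cutoffs at all vertices preserves the symmetries.

*Step 3: infinity.* Use polar coordinates about $z=1/2$. Far out, cut off the errors in $\nu$ and $u_1$, and the error $O(e^{-2\tau})$ in (5). Moving outward, use Lemma 2 with $j=1$ to pass from the slopes $(1/2,\alpha)$ to an interval on which $p=q$ and $q'<0$. End the half-disc there.

The term $-a_0e^{-\tau}$ is arbitrarily small if we start far enough out, so the conditions on $B$ and $S_1$ persist. Throughout this step,

$$e^{2N}S_2=a_0e^{-\tau}(1-kq)+O(e^{-2\tau})>0 .$$

This proves (ii). $\square$

## 3. Smoothing

Choose a smooth nonincreasing function $E:[0,\infty)\to[\alpha,1]$, equal to $1$ near $0$ and to $\alpha$ on $[1,\infty)$. Define $\Psi$ by $y\Psi'/\Psi=E$, with $\Psi(y)=y$ near $0$. Then $\Psi$ is increasing and concave, and is a multiple of $y^\alpha$ for $y\ge1$.

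Put $\psi_\mu(x)=\mu\Psi(x/\mu)$, and consider the following metrics on $S^n$ and $S^{2n-1}$:

$$\begin{aligned}
L_1(\mu)&=d\theta^2+\psi_\mu(\sin\theta)^2d\omega_1^2,\\
L_2(\mu)&=d\theta^2+\psi_\mu(2\cos\tfrac\theta2)^2d\omega_1^2+\psi_\mu(2\sin\tfrac\theta2)^2d\omega_2^2 .
\end{aligned}$$

**Lemma 4.** *These metrics have $\operatorname{Ric}\ge\alpha/4$. Each is joined to a round metric by a path of constant volume with $\operatorname{Ric}\ge\alpha/4$, preserving its rotational symmetries and its symmetry under $\theta\mapsto\pi-\theta$.*

For $L_2$, the last symmetry also exchanges $\omega_1$ and $\omega_2$.

*Proof.* Each warping function satisfies $|f'|\le1$ and $-f''/f\ge\alpha/4$. For $L_2$ we also have $f_1'f_2'\le0$. The warped product formulas give the bound.

As $\mu$ increases the volume does not decrease, and for large $\mu$ the metric is round. Scaling down to the initial volume can only improve the bound. $\square$

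Let $A$ be a reflection of $\mathbb R^n$. Define

$$\sigma(z,\rho,\omega_1,\omega_2)=(1-z,\rho,A\omega_1,\omega_2),\qquad
J(z,\rho,\omega_1,\omega_2)=(-z,\rho,\omega_2,-\omega_1).$$

**Proposition 2.** *There is a smooth family of $O(n)\times O(n)$-invariant metrics $G_t$ on $W(\Pi_t)$ with the following properties.*

*(a) $\operatorname{Ric}\ge0$. The inequality is strict everywhere if $n\ge3$, and outside a collar of the boundary if $n=2$.*

*(b) Near the boundary, $G_t$ is the product of a strict cone over a round $S^n$ with a round $S^{n-1}$.*

*(c) $\sigma$ is an isometry of $G_0$.*

*(d) $G_1$ contains a strict cone over a round $S^{2n-1}$ separating $z_1,z_2,z_3$ from $z_4$. The map $J$ is an isometry of the region $V$ formed by this cone and the part inside it.*

*Proof.* Call *exact* the collar in Proposition 1(ii) and, for $t$ near $1$, the half-annulus in (iv). Choose radii $x_i$ smoothly in $t$, respecting the symmetries in (iii) and (iv). On the collar take $x_1=e^N\sin\theta$. On the half-annulus take $(x_1,x_2)=2e^N(\cos\frac\theta2,\sin\frac\theta2)$.

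We can write $e^{u_i}=x_i^\alpha b_i^{1-\alpha}$, with $b_i$ positive and even. For small $\lambda>0$, set

$$f_i=\lambda b_i\,\Psi\Big(\frac{x_i}{\lambda b_i}\Big),\qquad G^\lambda=g+f_1^2d\omega_1^2+f_2^2d\omega_2^2 .$$

This metric is smooth, since $f_i=x_i$ near $x_i=0$. Below, $c$ and $C$ denote positive constants independent of $t$ and $\lambda$.

*Step 1: where the curvature is already positive.* Outside

$$Z_\lambda=\{x_1\le\lambda b_1\}\cup\{x_2\le\lambda b_2\},$$

each $f_i$ is a constant multiple of $e^{u_i}$. Admissibility and Proposition 1(i) give $\operatorname{Ric}\ge c$ there.

On the exact half-annulus, $G^\lambda$ is a cone with link $L_2(\mu)$ for some $\mu$. It is strict by Lemma 4, because $2k(1.01\alpha)^2<\alpha/4$.

On the exact collar, $G^\lambda$ is a strict cone with link $L_1(\mu)$, warped with a sphere of radius $\text{const}\cdot e^{u_2}$. For large $\tau$ this warping is negligible in the cone directions. In the sphere directions, the Ricci curvature is at least

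$$e^{-2N}\big(-u_2''-kN'u_2'-ku_2'^2\big)>0. \tag{6}$$

Thus $\operatorname{Ric}\ge c$ on the exact regions too.

*Step 2: a uniform lower bound.* The quantities

$$\frac{\operatorname{Hess}x_i}{x_i},\qquad\frac{\langle dx_1,dx_2\rangle}{x_1x_2},\qquad\frac{\langle dx_i,db_l\rangle}{x_i}$$

are bounded. Indeed, up to sign they are curvatures of the smooth metric defined by the radii, or components of the Hessians of the $b_l$ for that metric.

Put $E_i=E(x_i/\lambda b_i)$. The function $(x,b)\mapsto\lambda b\Psi(x/\lambda b)$ is concave, so

$$\frac{df_i}{f_i}=E_i\frac{dx_i}{x_i}+(1-E_i)\frac{db_i}{b_i},\qquad
\frac{\operatorname{Hess}f_i}{f_i}\le E_i\frac{\operatorname{Hess}x_i}{x_i}+(1-E_i)\frac{\operatorname{Hess}b_i}{b_i}.$$

Hence $\operatorname{Hess}f_i/f_i\le Cg$ and $|\langle d\log f_1,d\log f_2\rangle|\le C$. Since $|dx_i|^2\le1+Cx_i^2$ and $f_i\le x_i$, we also have $|df_i|^2\le1+Cf_i^2$. Formulas (1) and (2) now give $\operatorname{Ric}(G^\lambda)\ge-C$ everywhere.

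*Step 3: a conformal correction.* Choose a family of even functions $0\le\eta\le1$ respecting the symmetries. We require $\eta=1$ outside the exact regions and $\eta=0$ on a smaller boundary collar. For $t=1$ we also require $\eta=0$ on a smaller half-annulus. Put

$$s_i=\sqrt{x_i^2+\lambda^2},\qquad\varphi=-\kappa\eta\,(s_1+s_2),\qquad 0<\kappa<1 .$$

For a function $F$ on the base, its $G^\lambda$-Hessian along the $i$-th sphere is $\langle dF,d\log f_i\rangle$. Step 2 therefore shows that $\operatorname{Hess}\eta$ is bounded and that $\operatorname{Hess}s_i\ge-C$. Along the $i$-th sphere, the last bound improves to $\alpha|dx_i|^2/s_i-C$. Consequently

$$|d\varphi|\le C\kappa,\qquad\operatorname{Hess}\varphi\le C\kappa,\qquad
\Delta\varphi\le C\kappa-\kappa\eta\alpha\sum_i\frac{|dx_i|^2}{s_i}.$$

The conformal change formula gives

$$\begin{aligned}
\operatorname{Ric}(e^{2\varphi}G^\lambda)&=\operatorname{Ric}(G^\lambda)-2k(\operatorname{Hess}\varphi-d\varphi^2)-(\Delta\varphi+2k|d\varphi|^2)G^\lambda\\
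&\ge\operatorname{Ric}(G^\lambda)+\Big(\kappa\eta\alpha\sum_i\frac{|dx_i|^2}{s_i}-C\kappa\Big)G^\lambda .
\end{aligned}$$

First choose $\kappa$ so small that this is positive on the regions of Step 1. Any remaining point lies in $Z_\lambda$ and has $\eta=1$. There the sum is at least $1/(C\lambda)$. By Step 2, the Ricci curvature is positive everywhere once $\lambda$ is small.

*Step 4: round links.* In the collar where $\eta=0$, replace $u_2'$ by $\chi u_2'$, where $\chi$ decreases from $1$ to $0$. The bracket in (6) becomes

$$-\chi'u_2'+\chi\big(-u_2''-kN'u_2'-k\chi u_2'^2\big)\ge0 .$$

The cone directions remain positive, because the collar was placed at large $\tau$. If $n\ge3$, the intrinsic curvature of $S^k$ keeps the sphere directions positive as well.

The end is now a product of a strict cone with a round sphere. Apply Lemmas 1 and 4 to the cone, keeping its inner end fixed, and discard what lies beyond the round link. This gives (a), (b) and (c).

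Finally, prolong the path past $t=1$ by applying the same two lemmas on the half-annulus where $\eta=0$. The part inside is only rescaled. After reparametrization, this gives (d). $\square$

## 4. An open book on the standard sphere

**Theorem A.** *Let $n\ge2$ and $K=S^n\times S^{n-1}$. There is a bundle $\mathcal W\to S^1$ with compact connected fibres and trivialized boundary $K\times S^1$ such that*

$$\mathcal W\cup(K\times D^2)\quad\text{is diffeomorphic to the standard } S^{2n+1}.$$

*Its fibres carry a smooth family of metrics satisfying (a) and (b) of Proposition 2. Their Ricci curvature is positive along some section of the bundle.*

*Proof.* Trivialize the family of polygons, and write $W$ for $W(\Pi_t)$.

*Step 1: the bundle and its metrics.* We form a loop of Riemannian manifolds in four stages.

1. Follow $G_t$ from $t=0$ to $t=1$.
2. Cut along a round link $S^{2n-1}\subset\mathbb R^n\times\mathbb R^n$ given by (d). Reglue by
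$$(\xi_1,\xi_2)\mapsto(\xi_1\cos s+\xi_2\sin s,\ -\xi_1\sin s+\xi_2\cos s),\qquad 0\le s\le\pi/2 .$$
These maps are isometries of the cone, so the resulting metrics are smooth. At $s=\pi/2$ the map is $J$, which extends isometrically over the inside. We have therefore returned to $(W,G_1)$.
3. Follow $G_t$ back to $t=0$.
4. Cut along a level $S^n\times S^{n-1}$ in the end given by (b). There $\sigma$ is a rotation of $S^n$ through the angle $\pi$. Reglue by rotations through angles from $0$ to $\pi$, and use (c) to return to $(W,G_0)$.

This defines $\mathcal W$, its boundary trivialization and its metrics. The complements of suitable boundary collars form a bundle with connected fibres on which $\operatorname{Ric}>0$. Any section of this bundle proves the last assertion.

Up to the convention for inverses, the monodromy is $\tilde\sigma\tilde J$. Here $\tilde\sigma$ is $\sigma$, rotated back to the identity near $\partial W$. The map $\tilde J$ is $J$ on the inside of $V$, rotated back to the identity near $\partial V$ and extended by the identity. It remains to identify the closed manifold.

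*Step 2: the open book with monodromy $\tilde\sigma$.* For a manifold $Z$ with boundary, put

$$\operatorname{Sp}(Z)=(Z\times S^{n-1})\cup(\partial Z\times D^n).$$

The quotient of $W$ by the second factor $O(n)$ is an $(n+1)$-ball with two holes, corresponding to the two sides of colour $2$. Comparing orbit polygons identifies it with a round ball with two round holes, on which $\sigma$ is a linear rotation exchanging the holes.

On the full ball, $\tilde\sigma$ is isotopic to the identity relative to the boundary, so the corresponding open book is $S^{n+2}$. In it, the two holes sweep out a tubular neighbourhood of a single circle. This circle is unknotted because $n+2\ge4$. Its exterior is thus $Z\cong S^n\times D^2$, and the open book of $(W,\tilde\sigma)$ is

$$X=\operatorname{Sp}(Z)\cong S^n\times S^{n+1}.$$

Our manifold is obtained from $X$ by cutting along a copy of $V$ in one page and regluing by $\tilde J^{\pm1}$.

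*Step 3: the position of $V$.* The orbit polygon of $V$ is a square with one corner removed, and $J$ induces its diagonal reflection. So $V$ is equivariantly diffeomorphic to $S^n\times S^n$ minus a ball about a fixed point. We can choose this diffeomorphism to identify the round links with distance spheres about that point, and to identify $J$ with

$$J_0(\xi_1,y_1;\xi_2,y_2)=(\xi_2,y_2;-\xi_1,y_1),\qquad(\xi_i,y_i)\in S^n\subset\mathbb R^n\times\mathbb R .$$

The extension of $\tilde J$ by the identity over the missing ball is isotopic to $J_0$. To see this, increase the angle of rotation inside the ball to $\pi/2$.

We claim that, up to a diffeomorphism of $X$, the embedding of $V$ is the restriction of the equatorial embedding $S^n\times S^n\subset S^n\times S^{n+1}$.

Both embeddings are induced by embeddings into $Z$ of the quotient of $V$ by the second $O(n)$. This quotient is $S^n\times[-1,1]$ with a half-ball removed at the upper boundary. It is a regular neighbourhood of the union of $S^n\times\{-1\}$ and an arc running to the upper boundary.

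In our embedding, $S^n\times\{-1\}$ maps onto the boundary of one hole. The parametrization only changes the polar angle, so it is isotopic to a linear one. We may therefore assume that the two embeddings agree on this sphere and on its collar.

Each arc then runs from the same initial segment to a free endpoint in $\partial Z\setminus(S^n\times\{-1\})$. This set is connected, $Z$ is simply connected, and $\dim Z\ge4$. Hence the arcs are isotopic. Their thickenings are determined by normal frames prescribed at only one end, so these are isotopic too. Isotopy extension in $Z$, followed by $\operatorname{Sp}$, proves the claim.

*Step 4: conclusion.* Our manifold is now obtained by cutting $S^n\times S^{n+1}$ along the whole equator and regluing by $J_0^{\pm1}$. This map exchanges the two factors up to an orthogonal transformation. The result is

$$(S^n\times D^{n+1})\cup(D^{n+1}\times S^n)=S^{2n+1},$$

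with its standard smooth structure. $\square$

## 5. Construction of the foliations

To glue the pages into leaves, we first change their ends.

**Lemma 5.** *Let $n\ge3$, $\{a,b\}=\{n-1,n\}$ and $0<r_0<\pi/2$. The fibres of $\mathcal W$ carry a smooth family of metrics with $\operatorname{Ric}>0$ which, near the boundary $r=r_0$, equal*

$$dr^2+\sin^2r\,ds_a^2+\varepsilon^2ds_b^2 .$$

*Here $r$ increases outward, and $\varepsilon>0$ is independent of the fibre.*

*Proof.* *Step 1: a conical end for the pages.* The end has the form $dr^2+h^2ds_n^2+f^2ds_{n-1}^2$, with $f$ constant, $0<h'<1$ and $h''<0$. Since $\operatorname{Ric}>0$, a small perturbation makes $f$ increasing and strictly concave near the boundary, with very small slope.

Continue $h$ strictly concavely until $0<h'/h<f'/f$. Then replace $f$ by a strictly concave smoothing of $\min(f,\gamma h)$, with the constant $\gamma$ chosen so that the two graphs cross. Both radii are strictly concave and $f'$ is very small, so the Ricci curvature stays positive. The radii are now proportional and both slopes are small. Thus each page ends in a strict cone over a product of round spheres.

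*Step 2: the outer neck.* Consider

$$e^{2N}(d\tau^2+ds_a^2)+e^{2M}ds_b^2,\qquad p=N',\quad q=M'.$$

In the radial and $S^a$ directions, $e^{2N}\operatorname{Ric}$ equals respectively

$$-aN''-bM''+bq(p-q),\qquad -N''+(a-1)(1-p^2)-bpq. \tag{7}$$

Because $b\ge2$, the $S^b$ directions are positive on a compact interval once a sufficiently large constant is subtracted from $M$.

The prescribed outer metric has $p=\cos r$, $q=0$ and $N''<0$. Moving inward, first raise $q$ to a very small constant $q_0$ over a fixed interval. Then let $N''$ increase to $0$ over another fixed interval. For small $q_0$, both expressions (7) remain positive. We reach constant slopes $(p_0,q_0)$ with

$$2q_0<p_0<1,\qquad 2bq_0<(a-1)(1-p_0^2),\qquad 4(a+b-1)q_0^2<1 .$$

Continue inward with slopes $p(\tau/T),q(\tau/T)$ satisfying $q_0\le q\le2q_0$ and $q\le p\le p_0$. We require $p=q$ on the innermost subinterval, and $p'=q'<0$ wherever $p=q$. As in Lemma 2, both expressions (7) are positive for large $T$.

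The inner end is now a strict cone with link $ds_a^2+\delta^2ds_b^2$ and slope at most $2q_0$. By shifting $M$, we can take $\delta>0$ as small as we wish.

*Step 3: joining the two cones.* For each page, let $\rho_1^2ds_a^2+\rho_2^2ds_b^2$ be the multiple of its link for which $\rho_1^a\rho_2^b=\delta^b$. Both $\rho_i$ tend to zero with $\delta$, uniformly over the pages.

The product metrics with radii $(\rho_1^s,\rho_2^s\delta^{1-s})$ have constant volume and $\operatorname{Ric}\ge1$. Apply Lemma 1 to this path, keeping the outer end fixed, and discard the inner part. The neck now begins with a strict cone whose link is a multiple of the link of the page.

When both cones are written with the same link, the slope of the neck is smaller than that of the page, provided $\delta$ is small. Scale the page down. Then join the two cones by taking the slope to be a function of the radius with negative derivative. The joining part is again a strict cone. These conditions on the slope are convex, so the choice can be made smoothly over the circle. $\square$

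**Theorem B.** *For every $n\ge1$, the standard sphere $S^{2n+1}$ has a smooth codimension-one foliation and a smooth Riemannian metric for which every leaf has nonnegative Ricci curvature. The foliation has exactly one compact leaf, which is the product of a flat two-torus with finitely many round spheres.*

*Proof.* For $n=1$, take the Reeb foliation. For $n\ge2$ we argue by induction, proving in addition that the leaves have positive Ricci curvature along some closed transversal. It is enough to construct a smooth metric along the leaves, since any such metric extends to the sphere.

*Step 1: the five-sphere.* Take $\mathcal W$ from Theorem A with $n=2$. Rescale the pages so that their ends are

$$dr^2+h^2ds_2^2+ds^2,\qquad s\in\mathbb R/2\pi\mathbb Z .$$

Here $h$ is concave and $0<h'<1$. Extend it concavely until it equals a large constant $H$, the same for all pages. The Ricci curvature remains nonnegative. Let $t\in\mathbb R/2\pi\mathbb Z$ be the coordinate on the base of $\mathcal W$.

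Choose smooth functions $\beta,\gamma$ of $y\in[-2,2]$ such that

- $\beta>0$ except at $0$, where it vanishes to infinite order;
- $\gamma=1$ near $0$;
- $(\beta,\gamma)=(1,0)$ for $|y|\ge1$.

On $T^2_{s,t}\times[-2,2]$, take the frame

$$\big(\partial_s,\ \beta\partial_y+\gamma\partial_t\big)\ \text{ for } y\le0,\qquad
\big(\beta\partial_y+\gamma\partial_s,\ \partial_t\big)\ \text{ for } y\ge0 .$$

This frame is smooth and its two fields commute. Declaring it orthonormal gives a foliation with flat leaves. Its only closed leaf is $\{y=0\}$, towards which the others spiral. Take the product with the round $S^2$ of radius $H$.

Near $y=-2$ the leaves are the levels of $t$, and they match the pages of $\mathcal W$ isometrically. Near $y=2$ they are the levels of $s$. Cap these by copies of $S^2\times D^2$, using a nonnegatively curved disc with a cylindrical boundary collar.

The resulting manifold is $\mathcal W\cup(K\times D^2)=S^5$. All leaves have $\operatorname{Ric}\ge0$, and the only compact leaf is $T^2\times S^2$. The section in Theorem A is the required transversal.

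*Step 2: the induction.* Let $n\ge3$. Let $a$ be the odd member of $\{n-1,n\}$ and $b$ the other one. Then $5\le a+2<2n+1$, so the induction hypothesis applies to $S^{a+2}$.

Its closed transversal is unknotted. Choose a leafwise orthonormal framing of it in the standard homotopy class. Leafwise normal coordinates then give a tube $S^1\times D^{a+1}$, foliated by the discs. Its complement is $D^2\times S^a$, with the standard boundary identification.

We can make the leaf metric have constant curvature $1$ in a smaller tube, by the following familiar deformation (cf. [G-Y]). In normal coordinates, the given metric $g$ and the round metric $g_0$ differ by $O(r^2)$. Take a logarithmic cutoff $\chi$, equal to $1$ near $r=0$, whose support and whose quantities $r\chi'$ and $r^2\chi''$ are arbitrarily small. Then, uniformly along the transversal,

$$\operatorname{Ric}\big(\chi g_0+(1-\chi)g\big)=\chi\operatorname{Ric}(g_0)+(1-\chi)\operatorname{Ric}(g)+o(1).$$

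This is positive on the support of $\chi$.

Remove a tube of small radius $r_0$ inside the round region, and take the product with $(S^b,\varepsilon^2ds_b^2)$. We obtain a foliation of $K\times D^2$ with $\operatorname{Ric}\ge0$. It meets the boundary transversely in the sets $K\times\{t\}$, and near the boundary its leaf metric is

$$dr^2+\sin^2r\,ds_a^2+\varepsilon^2ds_b^2 .$$

Choose $\varepsilon$ as in Lemma 5 and glue in $\mathcal W$, foliated by its fibres. The foliations and the leaf metrics match smoothly. By Theorem A, the result is the standard $S^{2n+1}$.

Any section of $\mathcal W$ is a closed transversal along which $\operatorname{Ric}>0$. The removed tube misses the old compact leaf, since that leaf has flat directions. The unique compact leaf of the new foliation is therefore the old one times $S^b$. $\square$

## 6. Concluding remarks

Even-dimensional spheres have no codimension-one foliation. Theorem B therefore determines all spheres that have one with leaves of nonnegative Ricci curvature.

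The inequality cannot be made strict. With $\operatorname{Ric}>0$, all leaves would be compact with finite fundamental group, by Myers' theorem. Reeb stability would then make the sphere fibre over the circle.

Our leaves have positively curved directions in an essential way. We do not know whether any sphere of dimension greater than three has a codimension-one foliation with Ricci-flat leaves.
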